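\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\ab}{\bar\alpha_\pi}
\newcommand{\bb}{\bar\beta_\pi}
\newcommand{\lb}{\bar l}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cS}{{\cal S}}
\newcommand{\sect}[2]{\vspace{0.35cm}\par #1. {\it #2.}}
\renewcommand{\arraystretch}{1.55}

\begin{document}

\begin{center}
{\Large\bf Charged Pion Hyperpolarizabilities\\[1mm] and Landau Levels to two Loops}\\[0.7cm]
Claude. Autonomous unpublished manuscript\\[0.7cm]
{\bf Abstract}
\end{center}

\begin{quote}
{\small The two--loop polarizabilities of the charged pion describe its response to a constant electromagnetic field at second order. We extend this result to all orders in the field, at order $p^6$ of two--flavour chiral perturbation theory. No coupling of ${\cal L}_6$ enters beyond those in the polarizabilities. In a magnetic field, we obtain the energies of the Landau levels below the three--pion threshold for any value of $eB/M_\pi^2$. The four coefficients of fourth order in the field are evaluated in closed form.}
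\end{quote}

\sect{1}{The pion in a constant field}
Let $F_{\mu\nu}$ be a constant field strength. In Euclidean notation we put $X_{\mu\nu}=e^2F_{\mu\rho}F_{\nu\rho}$ and $\Pi_\mu=-iD_\mu$. The self--energy of a charged pion commutes with magnetic translations and with rotations in the two eigenplanes of $X$. It is therefore a function of the commuting operators $\Pi^2$ and $\Pi X\Pi$, as in QED \cite{Ritus}. The propagator has a pole at $\Pi^2=-m^2$, where $m^2$ depends on
\begin{equation}
t=\frac{\tr X}{2M_\pi^4}=\frac{e^2({\bf B}^2-{\bf E}^2)}{M_\pi^4},\qquad
\omega=\frac{e^2\,{\bf E}\cdot{\bf B}}{M_\pi^4},\qquad
\xi=\frac{\Pi X\Pi}{M_\pi^6}.
\end{equation}
Classically, $\xi=e^2{\bf E}^2/M_\pi^4$ in the rest frame of the pion. In a magnetic field with $b=|eB|/M_\pi^2$, the $n$--th Landau level has
\begin{equation}
t=b^2,\qquad \xi=(2n+1)b^3,\qquad E_n^2=p_z^2+(2n+1)|eB|+m^2 .
\label{landau}
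\end{equation}
We use chiral perturbation theory (CHPT) \cite{GL} with $m_u=m_d$ and without virtual photons, and count $eF_{\mu\nu}$ as $O(p^2)$. The expansion has the form
\begin{equation}
\frac{m^2}{M_\pi^2}=\underbrace{1}_{\rm tree}
-\underbrace{\frac{M_\pi^3}{\alpha}\left[\bb\,t+(\ab+\bb)\,\xi\right]}_{\rm from\ 1\ loop\ on}
+\underbrace{x^2\,\Phi(t,\xi,\omega^2)}_{\rm 2\ loops}+\,O(x^3),
\qquad x=\frac{M_\pi^2}{16\pi^2F_\pi^2},
\label{shell}
\end{equation}
where $\ab,\bb$ are the polarizabilities and $\Phi$ starts at fourth order in the field.

The polarizabilities were calculated to two loops by B\"urgi \cite{Bu}. Gasser, Ivanov and Sainio \cite{GIS} repeated the calculation and gave the result in closed form,
\begin{equation}
\ab\pm\bb=\frac{\alpha}{M_\pi^3}\left(A_\pm x+B_\pm x^2\right)=
\left\{\begin{array}{l}0.16\\ 5.7\pm1.0\end{array}\right\}\times10^{-4}\,{\rm fm}^3 .
\label{dip}
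\end{equation}
The dependence of $m^2$ on a field with $eF_{\mu\nu}\sim M_\pi^2$ has been worked out to one loop \cite{Ti,An,AT,Ad}. Tiburzi \cite{Ti} found that it is exactly quadratic at this order, and noted that the higher powers require two loops. Two--loop results in a constant field exist for the free energy and the quark condensate \cite{AS,We,An}, but to our knowledge not for the charged pion mass. This letter determines the function $\Phi$. The values (\ref{dip}) are not changed.

\sect{2}{Chiral expansion in the field}
We work in $d=2\nu=4-2\epsilon$ dimensions and use the parametrization $\sigma=\sqrt{F^2-\pi^2}$, with $\phi=(\pi^1+i\pi^2)/\sqrt2$. Let $K=-D^2+M^2$ and $K_0=-\partial^2+M^2$. The Euclidean lagrangians of Ref.~\cite{GL} become
\begin{align}
{\cal L}_2&=\tfrac12\pi\cdot K\pi+\tfrac12(F-\sigma)K_0(F-\sigma)
=\tfrac12\pi\cdot K\pi+\frac{\pi^2K_0\pi^2}{8F^2}+\frac{(\pi^2)^2K_0\pi^2}{16F^4}+\dots,\nonumber\\
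{\cal L}_4&=-\frac{l_1}{F^4}(D_\mu\pi\cdot D_\mu\pi)^2-\frac{l_2}{F^4}(D_\mu\pi\cdot D_\nu\pi)^2
+\frac{l_3M^4}{F^2}\,\pi^2+\frac{\lambda\,\tr X}{F^2}\,|\phi|^2+\dots,
\end{align}
with $\lambda=2l_5-l_6$. The $l_6$ term has been integrated by parts. In a constant field, the terms with $l_3$, $l_5$ and $l_6$ are exactly quadratic in $\pi$, and those with $l_4$ and $l_7$ vanish. The anomaly is treated in Sect.~3.

A tree graph from ${\cal L}_6$ is a polynomial of dimension six. Since $X$ has dimension four, it is a linear combination of $1$, $t$ and $\xi$. Such terms only renormalize $M_\pi$, $\ab$ and $\bb$, and we write $\doteq$ for equality up to them. The one--loop result is of this type too, so the difference between $(M,F)$ and $(M_\pi,F_\pi)$ does not affect $\Phi$. We set $M=1$ and absorb a factor $(4\pi)^\nu$ in the propagators, the $\delta$--functions and the $l_i$. The factor $x$ that accompanies each chiral order is suppressed.

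The charged propagator is the Schwinger phase times \cite{Sch}
\begin{align}
G(r)&=\int_0^\infty\frac{ds}{s^\nu}\,{\det}^{1/2}\frac{s\sqrt X}{\sinh s\sqrt X}\,
\exp\left(-s-\tfrac14\,r\sqrt X\coth(s\sqrt X)\,r\right)\nonumber\\
&=\int_0^\infty\frac{ds}{s^\nu}\exp\left(-s-\frac us-\frac{ts^2}6-\frac{Qs}3+\frac{t_2s^4}{360}+\frac{Q_2s^3}{45}+\dots\right),
\label{prop}
\end{align}
where $u=r^2/4$, $Q=rXr/4$, $Q_2=rX^2r/4$ and $t_2=\tr X^2$. It obeys $(-\partial^2+Q+1)G=\delta$. The neutral propagator is $H=G|_{X=0}$.

The kernel of the self--energy is the same phase times a function $\Sigma(r)$. Its eigenvalue on the mass shell is $\int w\Sigma$. Here $w(r)$ is the kernel of the projector on the level, with the phase removed and $w(0)=1$. It obeys $(-\partial^2+Q+1)w=0$. In a magnetic field and at $d=4$,
\begin{equation}
w=I_0\big(r_\parallel\sqrt{1+(2n+1)b}\,\big)\,e^{-br_\perp^2/4}\,L_n(br_\perp^2/2).
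\label{w}
\end{equation}
The tensor $P_{\mu\nu}=-\partial_\mu\partial_\nu w(0)$ satisfies $\tr P=-1$ and $\tr PX=\xi$. We also put $\xi_2=\tr PX^2$. For a matrix $C$ that is a function of $X$, the Laplace transform of $L_n$ in each eigenplane gives
\begin{equation}
\int\frac{d^dr}{(4\pi)^\nu}\,w\,e^{-rCr/4}={\det}^{-1/4}(C^2-X)\,
\exp\left(-\tr P\,\frac{{\rm artanh}(\sqrt X/C)}{\sqrt X}\right).
\label{gauss}
\end{equation}
If an electric field is present, we read all formulae as power series in $X$, and so omit the exponentially small effects of pair creation.

The tadpoles are $G_0=G(0)$, $H_0=H(0)$, $J=-\partial H_0/\partial M^2$ and $\Theta=\tr PT$, where $T_{\mu\nu}=-\partial_\mu\partial_\nu G(0)$ and $\tr T=-G_0$. The loop graphs of order $p^6$ fall into four classes.

(i) {\it Iterated tadpoles.} For a propagator of mass $m_c$, the four--pion vertex gives the charged self--energy $G_0+H_0/2+(\Pi^2+1-m_c^2)G_0$. For the neutral pion, the last term is $(p^2+1-m_0^2)H_0$. The one--loop shifts of the squared masses are thus
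\begin{equation}
\delta_c=2l_3+2\lambda t+\tfrac12H_0,\qquad \delta_0=2l_3+G_0-\tfrac12H_0,
\end{equation}
and the residues are $1-G_0$ and $1-H_0$. One iteration gives $-\frac12J\delta_0-\frac12H_0^2-2\delta_cG_0$.

(ii) {\it Six--pion vertex.} After a partial integration it reads $(\pi^2)^3/16+\pi^2(\pi\cdot D_\mu\pi)^2/2$. With $\tau=2G_0+H_0$, its contractions give
\begin{equation}
\tfrac38\tau^2-\tfrac14(2G_0^2+H_0^2)-\tfrac12\tau G_0-3G_0^2=-3G_0^2+G_0H_0+\tfrac18H_0^2 .
\end{equation}

(iii) {\it Tadpoles with $l_1,l_2$.} The loop is $Y_{\mu\nu}=\langle D_\mu\phi^\dagger D_\nu\phi\rangle=T_{\mu\nu}\pm\frac i2eF_{\mu\nu}G_0$, and the external legs give $y_{\mu\nu}=P_{\mu\nu}\pm\frac i2eF_{\mu\nu}$. The field--dependent part is
\begin{equation}
-(8l_1+4l_2)(\tr y\,\tr Y+\tr yY)-8l_2\tr y^TY
=-(8l_1+4l_2)G_0-(8l_1+12l_2)\Theta-2(2l_1-l_2)\,tG_0 .
\end{equation}

(iv) {\it Sunsets.} The Schwinger phases of the three lines combine to the overall phase. We define
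\begin{align}
U^+&=(\partial G)^2-QG^2,& V^+&=\partial w\cdot\partial G-QwG,\nonumber\\
U^0&=(\partial H)^2+\tfrac12H^2,& V^0&=\partial w\cdot\partial G+(Q+\tfrac12)wG .
\label{UV}
\end{align}
The operator $K_2=-D^2+2$ for charge two acts on these functions as $-\partial^2+4Q+2$. The equations of motion imply
\begin{align}
K_2G^2&=-2U^++2G_0\delta,& K_2(wG)&=-2V^++\delta,\nonumber\\
K_0H^2&=-2U^0+2H_0\delta,& K_0(wG)&=-2V^0+\delta .
\label{eom}
\end{align}
The graph with two neutral lines is
$$-\tfrac12\int wG\,K_0^2H^2=-2\int U^0V^0+G_0H_0+\tfrac12H_0^2 .$$
For the graph with three charged lines we rewrite the vertex, up to a total derivative, as
\begin{equation}
\tfrac12|\phi|^2K_0|\phi|^2=-\tfrac14\phi^{\dagger2}K_2\phi^2+\tfrac12|\phi|^2(\phi^\dagger K\phi+{\rm h.c.}).
\end{equation}
A factor $K$ vanishes on an external line and contracts an internal one. The mixed terms $KK_2$ vanish, because $K_2\to-2+2$ in the remaining double tadpole. Two factors $K$ on different lines give $\delta(0)=0$. Two on the same line give $-2G_0^2$, and there are three lines. Including the overall factor $-\frac12$, the graph is
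$$-\tfrac12\int wG\,K_2^2G^2+3G_0^2=-2\int U^+V^++3G_0^2 .$$

The terms $G_0^2$ cancel in the sum. With $\langle\dots\rangle$ now denoting the angular average, we find
\begin{align}
m^2&\doteq-2(2l_1-l_2+2\lambda)\,tG_0-\left(8l_1+4l_2+4l_3+\tfrac12J-H_0\right)G_0-(8l_1+12l_2)\,\Theta+S,\nonumber\\
S&=-\frac{2}{\Gamma(\nu)}\int_0^\infty du\,u^{\nu-1}\langle U^+V^++U^0V^0\rangle .
\label{bare}
\end{align}

\sect{3}{Two--loop terms to all orders in the field}
Let $[\dots]_>$ denote a quantity with its terms of order $X^0$ and $X^1$ removed, at fixed $P$. With $\lb_\Delta=\lb_6-\lb_5$, the main result is
\begin{equation}
\boxed{\begin{aligned}
\Phi={}&-\tfrac23(\lb_1-\lb_2+\lb_\Delta)\,[tG_0]_>
-\left(\tfrac43\lb_1+\tfrac43\lb_2-\lb_3-\tfrac79\right)[G_0]_>\\
&-\tfrac43\left(\lb_1+3\lb_2-\tfrac{17}3\right)[\Theta]_>+[\cS]_>-8\omega^2 .
\end{aligned}}
\label{main}
\end{equation}
All quantities are taken at $d=4$, and
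\begin{equation}
\cS=-2\,{\rm Pf}\int_0^\infty du\,u\,\langle U^+V^++U^0V^0\rangle .
\label{Pf}
\end{equation}
The finite part Pf is defined as follows. We integrate over $u>u_0$ and expand for small $u_0$ in powers of $u_0$ and of $\ell(u_0)$, where $\ell(u)=\ln u+2\gamma_E$. Then we keep the constant term. The subtraction is $[\cS]_>=\cS-\cS|_{X=0}-\cS_tt-\cS_\xi\xi$, with the numbers $\cS_t,\cS_\xi$ given in Eq.~(\ref{Scoef}).

In a magnetic field, $\cS$ is an integral over $r_\parallel$ and $r_\perp$ of the functions (\ref{prop}), (\ref{w}) and their first derivatives. With $f=bs/\sinh bs$, the other terms are
\begin{align}
[G_0]_>&=\int_0^\infty\frac{ds}{s^2}\,e^{-s}\left(f-1+\frac{b^2s^2}6\right),\qquad
[tG_0]_>=b^2[G_0]_>-\frac{b^4}6,\nonumber\\
[\Theta]_>&=\int_0^\infty\frac{ds}{2s^3}\,e^{-s}\left\{(2n+1)b\left[f\,(bs\coth bs-1)-\frac{b^2s^2}3\right]-f+1-\frac{b^2s^2}6\right\}.
\end{align}
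The integral (\ref{Pf}) converges at large distances if $E_n<E_0+2M_\pi$ at $p_z=0$. This includes the ground state for every $b$. Levels above this threshold decay into three pions, and we do not discuss them.

To derive Eq.~(\ref{main}), we split $S$ at $u=u_0$. In the outer part we may put $d=4$. In the inner part we write each propagator as a regular plus a singular series,
\begin{equation}
G=\left(G_0-\tfrac12rTr+\dots\right)+\Gamma(\nu-1)\,u^{1-\nu}\left(1+u/\epsilon+\dots\right).
\end{equation}
The coefficients of the singular series are polynomials in $X$. A term of the integrand with $k$ singular factors behaves as $u^{j+(k-1)\epsilon}$ with integer $j$. Terms with $j\neq-1$ produce powers of $u_0$, which vanish or cancel against the outer part. For $k\le1$ one has $j\ge0$. For $k=3$, the coefficient with $j=-1$ is a polynomial of dimension six, and may be dropped.

There remains $k=2$. If both lines in $U$ are singular, we need
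\begin{align}
U^+&=\Gamma(\nu)^2u^{1-2\nu}\left(1-\frac{2u}{\nu-1}+\dots\right),&
\langle V^+\rangle&=\frac u\nu(2\Theta-tG_0)+\dots,\nonumber\\
U^0&=U^++\tfrac12\Gamma(\nu-1)^2u^{2-2\nu}+\dots,&
\langle V^0\rangle&=\frac{G_0}2+\frac u\nu(2\Theta+tG_0+G_0)+\dots
\end{align}
If one line in $U^+$ is regular, the leading term is
\begin{equation}
\langle U^+V^+\rangle=\tfrac12\Gamma(\nu)^2u^{-2\nu}\langle rPr\;rTr\rangle
=\frac{2\Gamma(\nu)^2}{\nu(\nu+1)}(G_0+2\Theta)\,u^{2-2\nu}.
\end{equation}
The corresponding term with $U^0$ does not depend on the field. The coefficient of $u^{-1+\epsilon}$ in the integrand of $S$ is therefore $-\Gamma(\nu)$ times
\begin{multline}
\left(\frac8\nu+\frac8{\nu(\nu+1)}\right)\Theta+
\left(\frac2\nu+\frac4{\nu(\nu+1)}-\frac2{\nu-1}+\frac1{2(\nu-1)^2}\right)G_0\\
=\left(\frac{16}3+\frac{28\epsilon}9\right)\Theta+\left(\frac16+\frac\epsilon{18}\right)G_0+O(\epsilon^2).
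\end{multline}
Let ${\cal D}=1/\epsilon-\gamma_E+1$. Up to $O(\epsilon)$ we have
$$\Gamma(\nu)\,u_0^\epsilon/\epsilon={\cal D}-2+\ell(u_0),\quad H_0=-{\cal D},\quad J={\cal D}-1,\quad l_i=\tfrac12\gamma_i(\lb_i-{\cal D}),\quad\lambda=\tfrac16\lb_\Delta,$$
with $\gamma_{1,2,3}=\frac13,\frac23,-\frac12$ \cite{GL}. The quantities $[G_0]_>$, $[tG_0]_>$ and $[\Theta]_>$ are finite, and $\ell(u_0)$ cancels against the outer part. Apart from the terms with $\lb_i$, the coefficients in Eq.~(\ref{bare}) become
\begin{align}
[\Theta]_>:&\quad \tfrac{16}3{\cal D}-\tfrac{16}3({\cal D}-2)-\tfrac{28}9=\tfrac{68}9,\nonumber\\
[G_0]_>:&\quad \tfrac53{\cal D}-\tfrac12({\cal D}-1)-{\cal D}-\tfrac16({\cal D}-2)-\tfrac1{18}=\tfrac79 .
\end{align}
Both poles cancel, and we obtain the first four terms of Eq.~(\ref{main}).

The last term is due to the anomaly. Put $\sigma+i\pi^3=F\cos\rho\,e^{i\vartheta}$ and $\pi^1+i\pi^2=F\sin\rho\,e^{i\varphi}$. Up to a total derivative, the two--flavour Wess--Zumino--Witten lagrangian \cite{Ka} consists of two terms. One is proportional to $\sin^2\!\rho\;\epsilon^{\mu\nu\alpha\beta}F_{\mu\nu}D_\alpha\varphi\,\partial_\beta\vartheta$. It vanishes for constant $\vartheta$ and enters the self--energy at order $p^8$. The other is $\pm e^2\vartheta\,{\bf E}\cdot{\bf B}/4\pi^2$. Together with the potential $-M^2F^2\cos\rho\cos\vartheta$, it produces the condensate $\sin\vartheta=\pm4x\omega$ found by Cao and Huang \cite{CH}. The curvature of the potential in $\rho$ gives $m^2=M^2\cos\vartheta=M^2(1-8x^2\omega^2+\dots)$. This completes the derivation.

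\sect{4}{Hyperpolarizabilities}
At fourth order in the field there are four invariants,
\begin{equation}
\Phi=k_1t^2+k_2\,t\xi+k_3\,\xi^2+k_4\,\omega^2+O(X^3).
\end{equation}
Their coefficients are
\begin{equation}
\boxed{\begin{aligned}
k_1&=\frac{39\lb_1-67\lb_2+21\lb_3+60\lb_\Delta}{540}+\frac{103\pi^2}{288}-\frac{11911}{3240},\\
k_2&=\frac{7(\lb_1+3\lb_2)}{135}+\frac{28919\pi^2}{3456}-\frac{9943}{120},\\
k_3&=\frac{307735\pi^2}{27648}-\frac{17797}{162},\\
k_4&=-8-\frac{5\lb_1+7\lb_2-3\lb_3}{135}-\frac{3719\pi^2}{864}+\frac{11527}{270}.
\end{aligned}}
\label{hyper}
\end{equation}
To obtain them, we first read off the tadpoles at order $X^2$ from Eq.~(\ref{prop}),
\begin{equation}
[G_0]_>=\frac{t^2}{36}+\frac{t_2}{180},\qquad [tG_0]_>=-\frac{t^2}6,\qquad
[\Theta]_>=-\frac{t^2}{144}-\frac{t_2}{720}-\frac{t\xi}{36}-\frac{\xi_2}{90}.
\label{tad}
\end{equation}
For $\cS$ we use Mellin transforms, a standard tool for sunsets in the vacuum \cite{MB}. We expand $U=\sum_qq\,U_q(u)$ with $q\in\{1,Q,Q_2,Q^2\}$, put $V_q(u)=\langle qV\rangle$, and define
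\begin{equation}
\int_0^\infty\! du\,u^{z-1}U_q={\cal M}\,{\cal U}_q,\quad
\int_0^\infty\! du\,u^{1-z}V_q=\frac{{\cal N}\,{\cal V}_q}{z+1},\quad
\int_0^\infty\! du\,u^{1-z}\langle q\,wG\rangle={\cal N}\,W_q ,
\end{equation}
by analytic continuation in $z$. The prefactors are
$${\cal M}=\frac{\Gamma(z)\Gamma(z-1)^2\Gamma(z-2)}{\Gamma(2z-2)},\qquad
{\cal N}=\frac{\Gamma(1-z)\Gamma(2-z)\Gamma(2z-1)}{\Gamma(z)\Gamma(z+1)}.$$
The functions ${\cal U}_q$, ${\cal V}_q$ and $W_q$ are rational. We abbreviate $z_k=z-k$ and $d_k=2z-k$, and write $(z)_k$ for the Pochhammer symbol.

In $G^2$, a monomial $s_1^js_2^k$ in the two proper times has the transform
$${\cal M}\,(z-2)_{j+k}(z-1)_j(z-1)_k/(2z-2)_{j+k}.$$
We then apply Eq.~(\ref{eom}) at $r\ne0$. For $q$ of degree $2j$ in $r$,
\begin{equation}
\partial^2(qu^{-z})=z(z-1-2j)\,q\,u^{-z-1}+u^{-z}\partial^2q,\qquad
\partial^2\{Q,Q_2,Q^2\}=\{t,\ \tfrac12t_2,\ 2tQ+2Q_2\}.
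\label{lap}
\end{equation}
This gives ${\cal U}_1^0=3z_1/(2z_3)$ and
\begin{align}
{\cal U}^+_1&=\frac z{z_3}-\frac{z^2z_2}{6d_1}\,t+\frac{z^2z_1z_2}{720\,d_1d_{-1}}\left[10(z^2+z+1)\,t^2+(z+1)(z+2)\,t_2\right],\nonumber\\
{\cal U}^+_Q&=-\frac{z^2-z-4}{3z_2}+\frac{(z^2-1)(z^2-2z-2)}{18d_1}\,t,\nonumber\\
{\cal U}^+_{Q_2}&=\frac{z_1(z^3+2z^2-19z+10)}{90d_1},\qquad {\cal U}^+_{Q^2}=\frac{z^2-8}{18}.
\end{align}

For $W_q$ we write $u^{-z}=\int da\,a^{-z-1}e^{-u/a}/\Gamma(z)$ and use Eq.~(\ref{gauss}) with $C=1/A+\eta X+\eta_2X^2$, where $1/A=1/a+1/s$. The field enters through a factor $e^\Psi$,
\begin{align}
\Psi={}&t\left(\tfrac12A^2-A\eta-\tfrac16s^2\right)+\xi\left(A^2\eta-\tfrac13A^3\right)
-\xi_2\left(A^3\eta^2-A^2\eta_2-A^4\eta+\tfrac15A^5\right)\nonumber\\
&+t_2\left(\tfrac14A^2\eta^2-\tfrac12A\eta_2-\tfrac12A^3\eta+\tfrac18A^4+\tfrac1{360}s^4\right).
\end{align}
The factors $Q$ and $Q_2$ act as $-\partial/\partial\eta$ and $-\partial/\partial\eta_2$, after which $\eta=s/3$ and $\eta_2=-s^3/45$. In the variables $a+s$ and $s/(a+s)$ the remaining integrals are of Euler type, with the result
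\begin{equation}
A^js^k\ \longmapsto\ \frac{\Gamma(j+k+1-z)\,\Gamma(j+2-z)\,\Gamma(2z-j-k-1)}{\Gamma(z)\,\Gamma(z+1-k)}.
\label{rule}
\end{equation}
The functions $W_q$ are listed in Table 1. Equations (\ref{eom}) and (\ref{lap}) then give
\begin{align}
{\cal V}_q^+&=\frac{d_1(z-1-2j)}{z_1}\,W_q(z+1)+(z+1)\left(\tfrac12W_{\partial^2q}-W_q-2W_{qQ}\right),\nonumber\\
{\cal V}_1^0&=d_1W_1(z+1)-\tfrac12(z+1)W_1 .
\end{align}
In the first term of each line, $W$ is evaluated at $z+1$.

\begin{table}[t]
\caption{\small The functions $W_q(z)$, decomposed into invariants. In addition, $W_1=1$ at $X=0$, and $W_{Q_2}=t_2z_2/4-\xi_2z_2^2z_3/(2d_3)$.}
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 & $W_1$ & $W_Q$ & $W_{Q^2}$\\ \hline
$t$ & $z_2z_3/6$ & $z_2/2$ & 0\\
$\xi$ & $-z_2^2z_3^2/(6d_3)$ & $-z_2^2z_3/(2d_3)$ & 0\\
$t^2$ & $z_2z_3z_4(2z^2-17z+27)/(72d_3)$ & $z_2^2z_3d_9/(12d_3)$ & $z_2^2z_3/(2d_3)$\\
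$t\xi$ & $-z_2z_3^2z_4z_5z_6/(36d_3)$ & $-z_2z_3^2z_4z_5/(6d_3)$ & $-z_2z_3^2z_4/(2d_3)$\\
$\xi^2$ & $z_2z_3^2z_4^2z_5^2z_6/(72d_3d_5)$ & $z_2z_3^2z_4^2z_5^2/(12d_3d_5)$ & $z_2z_3^2z_4^2z_5/(4d_3d_5)$\\
$t_2$ & $z_2z_3z_4d_5(7z-27)/(360d_3)$ & $z_2z_3^3/(6d_3)$ & $z_2^2z_3/(4d_3)$\\
$\xi_2$ & $-z_2z_3^2z_4z_5(7z^2-52z+90)/(90d_3d_5)$ & $-5z_2z_3^3z_4^2/(12d_3d_5)$ & $-z_2z_3^2z_4/(2d_3)$\\ \hline
\end{tabular}
\end{center}
\end{table}

Let $v_q$ be the small--$u$ expansion of $V_q$ through order $u$. It is generated by the poles at $z\le3$ of the first two gamma functions in Eq.~(\ref{rule}). With $\ell=\ell(u)$, and omitting the field--independent part of $v_1^0$,
\begin{align}
v_1^+={}&-\tfrac1{2u}+\tfrac13+u\left(\tfrac\ell4-\tfrac{11}{48}\right)-\tfrac23t+tu\left(\tfrac{71}{144}-\tfrac{7\ell}{12}\right)+\xi u\left(\tfrac{11}{72}-\tfrac\ell6\right)
+u\left(\tfrac{11t^2}{144}-\tfrac{t_2}{720}-\tfrac{t\xi}{36}-\tfrac{\xi_2}{90}\right),\nonumber\\
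v_1^0={}&\tfrac t4+tu\left(\tfrac{5\ell}{12}-\tfrac{13}{144}\right)-\xi u\left(\tfrac{13}{72}+\tfrac\ell6\right)+\tfrac{t^2}{72}+\tfrac{t_2}{360}
-u\left(\tfrac{11t^2}{144}-\tfrac{t_2}{720}+\tfrac{t\xi}{36}+\tfrac{\xi_2}{90}\right),\nonumber\\
v_Q^+={}&\tfrac16(\xi-t)+u\left(\tfrac t8-\tfrac\xi{12}-\tfrac{5t^2}{24}-\tfrac{t_2}8\right),\nonumber\\
v_{Q_2}^+={}&\tfrac1{12}(2\xi_2-t_2)+u\left(\tfrac{t_2}{16}-\tfrac{\xi_2}{12}\right),\qquad
v_{Q^2}^+=\tfrac u{48}\left(4t\xi+4\xi_2-2t^2-t_2\right).
\end{align}
The product $uU_q(V_q-v_q)$ is integrable, and Parseval's formula applies to it on a line $\frac72<{\rm Re}\,z<4$. Summing over $q$ and over both sunsets, we obtain
\begin{equation}
\cS=\int\frac{dz}{2\pi i}\,\frac{\pi^2R(z)}{\sin^2\pi z}+\Lambda,\qquad
R=\frac{4\sum{\cal U}_q{\cal V}_q}{(z+1)z(z-1)(z-2)},\qquad
\Lambda=-2\sum{\rm Pf}\!\int_0^\infty\! du\,u\,U_qv_q .
\end{equation}
To evaluate $\Lambda$, note that for $j=0,1$ the integral ${\rm Pf}\int du\,u^{k+1}\ell^jU_q$ is the coefficient of $h^j$ in the Laurent series of $e^{2\gamma_Eh}{\cal M}\,{\cal U}_q$ at $z=k+2+h$.

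Table 2 gives $\Lambda$ and the partial fractions $R=\sum_kp_kz^k+\sum_ac_a/(z-a)$. The contour integral replaces $1/(z-a)$ by $\psi'(4-a)$. It replaces $z^k$ by the Bernoulli polynomial at argument 4, which is $1,\frac72,\frac{73}6,42$ for $k=0,\dots,3$. The coefficients of the invariants in $\cS$ are thus
\begin{align}
\cS_t&=\frac{\pi^2}{12}-\frac{629}{1296},&\cS_\xi&=\frac{5149}{648}-\frac{15\pi^2}{16},\nonumber\\
\cS_{t^2}&=\frac{733\pi^2}{576}-\frac{8261}{648},&\cS_{t\xi}&=\frac{2263\pi^2}{384}-\frac{12563}{216},&
\cS_{\xi^2}&=\frac{307735\pi^2}{27648}-\frac{17797}{162},\nonumber\\
\cS_{t_2}&=\frac{14767}{3240}-\frac{527\pi^2}{1152},&\cS_{\xi_2}&=\frac{1069\pi^2}{432}-\frac{9883}{405}.
\label{Scoef}
\end{align}
In four dimensions $X^2=tX+\omega^2$, so that $t_2=2t^2+4\omega^2$ and $\xi_2=t\xi-\omega^2$. Inserting Eqs.~(\ref{tad}) and (\ref{Scoef}) in Eq.~(\ref{main}) yields Eq.~(\ref{hyper}).

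\begin{table}[t]
\caption{\small Partial fractions of $R(z)$ and the term $\Lambda$, for each invariant. Empty entries vanish.}
\begin{center}
\begin{tabular}{|c||c|c||c|c|c|c|c|}\hline
 & $t$ & $\xi$ & $t^2$ & $t\xi$ & $\xi^2$ & $t_2$ & $\xi_2$\\ \hline
$c_{-1}$ & $\frac{23}9$ & $\frac{52}9$ & $\frac{67}{18}$ & $\frac{262}9$ & $\frac{536}9$ & $\frac{53}9$ & $\frac{356}9$\\
$c_0$ & $-\frac{29}6$ & $-\frac{25}3$ & $-\frac1{18}$ & $-\frac{20}3$ & $-12$ & $-\frac{95}{18}$ & $-\frac{178}9$\\
$c_1$ & $\frac{13}3$ & $8$ & $-\frac{11}3$ & $-\frac{94}9$ & $-\frac{52}3$ & $\frac{29}6$ & $\frac{74}9$\\
$c_2$ & $-\frac29$ & $\frac29$ & & $-\frac43$ & $-4$ & $\frac29$ & $-\frac49$\\
$c_3$ & $-\frac13$ & $-\frac23$ & & & & &\\
$c_{-1/2}$ & & & $-\frac5{192}$ & & & $-\frac1{384}$ &\\
$c_{1/2}$ & $-\frac13$ & & $\frac{601}{576}$ & $\frac{509}{288}$ & & $-\frac3{128}$ & $-\frac{13}{192}$\\
$c_{3/2}$ & & $-\frac{85}{24}$ & $\frac{55}{36}$ & $\frac{1241}{192}$ & $\frac{40121}{3072}$ & $-\frac{25}9$ & $-\frac{5069}{1152}$\\
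$c_{5/2}$ & & & & & $\frac{471}{1024}$ & & $\frac{89}{384}$\\ \hline
$p_0$ & & $-\frac34$ & $-\frac{19}{24}$ & $-\frac{213}{32}$ & $-\frac{5819}{384}$ & $-\frac{61}{60}$ & $-\frac{829}{96}$\\
$p_1$ & & & $\frac5{36}$ & $\frac{67}{48}$ & $\frac{1439}{384}$ & $\frac{127}{720}$ & $\frac{19}{10}$\\
$p_2$ & & & & $-\frac18$ & $-\frac{17}{32}$ & & $-\frac7{40}$\\
$p_3$ & & & & & $\frac1{32}$ & &\\ \hline
$\Lambda$ & $\frac{631}{2700}$ & $\frac{13}{216}$ & $-\frac{1049323}{3175200}$ & $-\frac{419}{16200}$ & & $-\frac{7151}{158760}$ & $-\frac{29}{8100}$\\ \hline
\end{tabular}
\end{center}
\end{table}

\sect{5}{Numerical values}
We take the input of Ref.~\cite{GIS}: $F_\pi=92.4$ MeV, $M_\pi=139.57$ MeV, $\lb_1=-0.4\pm0.6$, $\lb_2=4.3\pm0.1$, $\lb_3=2.9\pm2.4$ and $\lb_\Delta=3.0\pm0.3$. The results are shown in Table 3. The errors of the $\lb_i$ are added in quadrature. Corrections of order $p^8$ are not included.

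\begin{table}[h]
\caption{\small The hyperpolarizabilities of the charged pion, Eq.~(\ref{hyper}).}
\begin{center}
\begin{tabular}{|c||r|r|r||c|}\hline
 & terms with $\lb_i$ & pure numbers & anomaly & total\\ \hline
$k_1$ & $-0.116$ & $-0.146$ & 0 & $-0.26\pm0.11$\\
$k_2$ & $0.648$ & $-0.272$ & 0 & $0.376\pm0.035$\\
$k_3$ & 0 & $-0.0048$ & 0 & $-0.0048$\\
$k_4$ & $-0.144$ & $0.210$ & $-8$ & $-7.93\pm0.06$\\ \hline
\end{tabular}
\end{center}
\end{table}

{\it Remarks:}
\begin{itemize}
\item[--] The predictions need no resonance estimate of couplings from ${\cal L}_6$. The errors of $k_1$ and $k_4$ are mainly due to $\lb_3$. The coefficient $k_3$, the only one that survives in a crossed field, contains none of the $\lb_i$.

\item[--] The terms linear in $X$ test the method. By Eq.~(\ref{dip}), their two--loop part is $\frac12(B_--B_+)\,t-B_+\xi$. The terms with $\pi^2$ found in Ref.~\cite{GIS} are $\frac49\cdot\frac{135}{64}\pi^2$ in $B_+$ and $\frac43\cdot\frac{53}{64}\pi^2$ in $B_-$. They combine to $\pi^2(\frac1{12}t-\frac{15}{16}\xi)$, in agreement with $\cS_t$ and $\cS_\xi$. The dependence of $B_\pm$ on $\lb_1,\lb_2,\lb_3$ is reproduced as well. It follows from Eq.~(\ref{bare}), with the linear terms $-\frac16t$ of $G_0$ and $\frac16\Gamma(\epsilon)(\xi+\frac12t)$ of $\Theta$.

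\item[--] For the ground state in a weak magnetic field, Eqs.~(\ref{landau})--(\ref{dip}) and (\ref{hyper}) give
\begin{equation}
\frac{E_0^2}{M_\pi^2}=1+b+10^{-4}\left[(134\pm24)\,b^2-7.8\,b^3-(0.55\pm0.23)\,b^4+(0.79\pm0.07)\,b^5+\dots\right].
\label{series}
\end{equation}
The last two terms are new. The series should be used for small $b$ only, since the expansions of the tadpoles diverge factorially.

\item[--] For $n=0$ and $M_\pi^2\ll|eB|\ll16\pi^2F_\pi^2$, the logarithms can be given explicitly. At $M=0$ the sunset still converges at large distances, and
\begin{equation}
\frac{\Theta}{\xi}=(\epsilon-2)(1-2^{1-\epsilon})\,\Gamma(\epsilon-1)\,\zeta(\epsilon-1)\,b^{-\epsilon}
=\frac{\Gamma(\epsilon)}6\left(\frac b\kappa\right)^{-\epsilon}\left(1+O(\epsilon^2)\right),
\end{equation}
with $\ln\kappa=\frac12-2\ln2-12\zeta'(-1)$, so that $\kappa\simeq3.0$. This is the weak--field coefficient of $\xi$, with $M^2$ replaced by $|eB|/\kappa$. The same counterterm renormalizes both limits, so the two--loop poles agree after this replacement too. Up to a constant, the coefficient of $\xi$ at $M=0$ is therefore $-B_+$, taken at $M^2=|eB|/\kappa$ and at fixed renormalized couplings. The logarithms in $B_+$ are $-\frac49\{l(l+\bar\lambda)-\frac{53}{24}l+\bar\lambda\}$, with $l=\ln(M^2/\mu^2)$ and $\bar\lambda=\frac12\lb_1+\frac32\lb_2$ \cite{Bu,GIS}. Hence
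\begin{equation}
\Phi=-\frac49\,b^3\left[\ln^2\frac b\kappa-\left(\bar\lambda-\frac{101}{24}\right)\ln\frac b\kappa+O(1)\right],\qquad b\gg1 .
\end{equation}
\end{itemize}

\sect{6}{Experiment and lattice versus CHPT}
The COMPASS value $\ab=(2.0\pm0.6\pm0.7)\times10^{-4}\,{\rm fm}^3$ \cite{CO}, obtained with $\ab+\bb=0$, agrees with Eq.~(\ref{dip}). We know of no measurement of the $k_i$.

The nonlinear response is accessible in lattice QCD. Magnetic hyperpolarizabilities have been fitted to pion energies in Ref.~\cite{LST}, and Ref.~\cite{Di} finds a large departure from the point--like Landau level. These effects are seen at fields too strong for CHPT, and we do not compare numbers. On a torus of side $L$, the smallest uniform field compatible with the quark charges is $|eB|=6\pi/L^2$. This is $b\simeq1.2$ for $M_\pi L=4$. A comparison at the weakest available fields should therefore use Eq.~(\ref{main}) in place of the series (\ref{series}), together with finite--volume corrections. Once the $\lb_i$ are given, the only free parameters in the infinite--volume energies are $\ab$ and $\bb$.

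\sect{7}{Summary}
Equations (\ref{shell}) and (\ref{main}) give the mass shell of the charged pion at order $p^6$, to all orders in a constant electromagnetic field. Their quadratic part consists of the known two--loop polarizabilities. All higher terms are fixed by $M_\pi$, $F_\pi$, the anomaly and four couplings of ${\cal L}_4$. We have evaluated the four hyperpolarizabilities and the strong--field logarithms of the ground state in closed form. At intermediate fields the result is a finite integral, which we have not tabulated.

\end{document}
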